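# Path Integrals over Maps into a Compact Manifold in All Subcritical Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed submanifold of a Euclidean space. We construct the informal measure
$$\frac1Z\,e^{-\frac12E(u)}\,\mathcal Du$$
on maps $u$ from a $D$-dimensional torus into $M$. Here $E$ is the polyharmonic energy $\int|\nabla^mu|^2$ with $2m>D$, or the Lifshitz energy $\int|\partial_tu|^2+|\nabla_x^mu|^2$ with $m\ge D$. The space of maps is replaced by the finite dimensional manifold of splines with nodes in $M$. After adding finitely many local counterterms of lower order, the resulting measures converge as the mesh tends to zero. Nothing is assumed about the curvature of $M$, its symmetries, or the size of the coupling. The limit lives on continuous maps and charges every homotopy class. It has non-degenerate infinite volume limit points. In the Lifshitz case these are reflection positive, so they define quantum field theories with target $M$ in any number of space dimensions.

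## 1. Introduction

In imaginary time, a quantum particle on a closed Riemannian manifold $M$ is described by an informal integral over paths,
$$\frac1Z\int F(u)\,e^{-\frac12E(u)}\,\mathcal Du. \tag{1.1}$$
Here $E$ is the energy and $\mathcal Du$ stands for a volume form on an infinite dimensional manifold. One way to define (1.1) is to integrate over a finite dimensional manifold of interpolating paths and then refine the partition.

A quantum field with values in $M$, or nonlinear sigma model, calls for the same integral with the time interval replaced by a domain of dimension $D\ge2$. There is then no development map, and no Wiener measure to compare with. The limit itself has to be constructed, and renormalization enters. We do this for two families of local energies, in the whole range in which maps of finite energy are continuous.

Throughout, $M$ is a closed connected smooth submanifold, of dimension $d\ge1$, of a Euclidean space $\mathbb V$. Its Riemannian volume is $dz$. The domain is $\mathbb T=(\mathbb R/T\mathbb Z)^D$, where $T$ is a positive integer.

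**Definition 1.1.** Fix an integer $m\ge1$ and one of the following symbols $p$ and scalings $s$.

* **(P)** Polyharmonic case: $p(\xi)=|\xi|^{2m}$ and $s=(1,\dots,1)$.
* **(L)** Lifshitz case: $p(\xi)=\xi_1^2+(\xi_2^2+\dots+\xi_D^2)^m$ and $s=(m,1,\dots,1)$. The coordinate $x_1$ is time.

The energy of $u:\mathbb T\to\mathbb V$ is $E(u)=\int_{\mathbb T}\langle u,p(-i\partial)u\rangle\,dx$. Write $t^sx=(t^{s_i}x_i)_i$, so that $p(t^s\xi)=t^{2m}p(\xi)$, and put
$$Q=\sum_is_i,\qquad H=m-\frac Q2 .$$
The energy is *subcritical* if $H>0$. This means $2m>D$ in case (P) and $m\ge D$ in case (L).

The *degree* of a multi-index $\alpha$, and of $x^\alpha$, is $|\alpha|=\sum s_i\alpha_i$. Let $\mathcal A=\{\alpha:1\le|\alpha|\le m\}$. We write $\nabla_h^\alpha$ for the undivided forward difference with $\alpha_i$ steps of length $h^{s_i}$ in direction $i$.

**Definition 1.2.** Fix an even integer $L\ge2$, and let
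$$\Lambda_n=L^{-ns}\mathbb Z^D/T\mathbb Z^D,\qquad \hbar_n=L^{-2Hn}.$$
For a function $v$ defined at least on $\Lambda_n$, the *spline* $\mathcal I_nv:\mathbb T\to\mathbb V$ is the map of least energy which agrees with $v$ on $\Lambda_n$. Put $E_n(v)=E(\mathcal I_nv)$. The finite dimensional manifold
$$\mathcal H_n(M)=\{\mathcal I_nv: v\in M^{\Lambda_n}\}$$
is identified with $M^{\Lambda_n}$ and carries the volume $d\mathrm{Vol}_n=\prod_{x\in\Lambda_n}dv(x)$. On $\Lambda_n$, the symbol $\nabla^\alpha$ means $\nabla^\alpha_h$ with $h=L^{-n}$.

**Definition 1.3.** Let $\mathcal O$ be the compact group generated by the coordinate reflections of $\mathbb T$ and the orthogonal maps of $\mathbb V$ which preserve $M$. A *counterterm* $V_N$ is the $\mathcal O$-average of a sum of expressions
$$\hbar_N^{\ell}\sum_{x\in\Lambda_N}f(v(x))\big[\nabla^{\alpha_1}v(x),\dots,\nabla^{\alpha_r}v(x)\big], \tag{1.2}$$
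one for each choice of integers $\ell,r\ge0$ and $\alpha_i\in\mathcal A$ with
$$J+2H\ell\le Q,\qquad J:=\sum_i|\alpha_i| .$$
Each coefficient $f$ is a smooth function with values in the $r$-linear forms on $\mathbb V$. Define the probability measure
$$d\nu_N=\mathrm{const}\cdot e^{-\frac12E-V_N}\,d\mathrm{Vol}_N\qquad\text{on }\mathcal H_N(M).$$

With $\varepsilon=L^{-N}$, the sum (1.2) discretizes $\varepsilon^{J+2H\ell-Q}\int f(u)[\partial^{\alpha_1}u,\dots,\partial^{\alpha_r}u]$. These are the finitely many terms suggested by power counting. Each has order $J\le Q<2m$, lower than that of the energy.

**Theorem 1.4.** *Let $E$ be subcritical. There is $L_0=L_0(D,m)$ such that the following holds for every even $L\ge L_0$, every $M$ and every $T$. There exist counterterms $V_N$, with coefficients satisfying $\|f\|_{C^j}\le C_jN^C$, and a probability measure $\nu=\nu^T$ on $C(\mathbb T,M)$, such that*
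$$\lim_{N\to\infty}\int_{\mathcal H_N(M)}F\,d\nu_N=\int_{C(\mathbb T,M)}F\,d\nu$$
*for all bounded continuous $F:C(\mathbb T,\mathbb V)\to\mathbb R$. For each $n$, the laws of $u|_{\Lambda_n}$ converge in total variation. The limit has the following properties.*

1. *It is invariant under $\mathcal O$ and all translations. Its support is all of $C(\mathbb T,M)$.*
2. *If $\alpha\in\mathcal A$, $0<\theta<H$ and $\theta\le|\alpha|$, then*
$$\int\sup_{0<h\le1}\ \sup_{x\in[0,1]^D}h^{-2\theta}|\nabla_h^\alpha u(x)|^2\,d\nu(u)\le C_\theta. \tag{1.3}$$
3. *$E_n(u)/|\Lambda_n|\to d$ almost surely. The expectations converge to $d$ uniformly in $T$.*
4. *In case (L), let $\vartheta$ be the reflection of time. Then $\int F\cdot(F\circ\vartheta)\,d\nu\ge0$ for every bounded measurable real function $F$ of $u|_{\{0\le x_1\le T/2\}}$.*

*The constants $C$, $C_j$ and $C_\theta$ do not depend on $T$.*

Property 3 is the analogue of the quadratic variation of Brownian motion. It shows that the energy $E$ survives the renormalization with its original coefficient.

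**Corollary 1.5.** *The measures $\nu^T$, regarded as measures on $C(\mathbb R^D,M)$, are tight. Every limit point as $T\to\infty$ is invariant under $\mathcal O$ and translations and satisfies (1.3). Its mean energy per node (6.4) tends to $d$. In case (L) it is reflection positive, and the Osterwalder–Schrader construction gives a Hilbert space, a vacuum vector and a self-adjoint Hamiltonian $\widehat H\ge0$, with $\widehat H\neq0$.*

Dilating $M$ multiplies $E$ by a constant, so all couplings are covered. By Nash's theorem every closed connected Riemannian manifold occurs, although for $m\ge2$ the energy depends on the embedding. The first cases beyond paths are $\int|\Delta u|^2$ in dimensions two and three, and the quantum field in one space dimension with action $\int|\partial_tu|^2+|\partial_x^2u|^2$.

### 1.1 Known Results

For $D=1$, Andersson and Driver [AD] proved that integrals over piecewise geodesic paths converge to Wiener measure, with a scalar curvature weight that depends on the volume form. Lim [Li], whose paper is our starting point, used the volume induced by the $H^1$ metric. For sectional curvatures in $[0,\frac3{17d})$ he obtained a limit containing a Fredholm determinant. Other volume forms are treated in [BP, La].

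Our $\mathrm{Vol}_n$ corresponds to the volume of the discrete $L^2$ metric in [AD]. The closest earlier result is that of Smolyanov, von Weizsäcker and Wittich [SWW], who condition Brownian motion to visit a submanifold at the points of a partition. That is essentially the case $D=m=1$ of our scheme.

For $D\ge2$, measures on spaces of maps have been obtained from heat kernels and auxiliary Gaussian fields; see [Ta, Pi, We]. The stochastic heat equation of [BGHZ] also produces random maps of two variables. These works do not address the convergence of the Gibbs measures in Definition 1.3.

Sigma models in the *critical* case $H=0$ have been studied perturbatively in [Fr, PZ, AFPT]. For $D=2$, $m=1$ and a spherical target, a hierarchical version was constructed in [GK]. OpenAI has recently announced a construction of the continuum limit of the two-dimensional lattice model; see the account in [RR]. Theorem 1.4 does not include the critical case. We know of no earlier construction of (1.1) for a local energy and an arbitrary closed target in any dimension $D\ge2$.

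Several ideas below are borrowed. The combination of finite order perturbation theory with large field estimates comes from [B+, Ba]. The mixed boundary conditions in Section 4 are those of [Po]. Polyharmonic splines are studied in [MN]. The basis in Section 2.2 is the Newton basis of [MS], and the exponential decay of such bases is exploited in [SSO].

The proof rests on three observations. First, the nodes can be integrated one at a time, so only $d$-dimensional Laplace integrals occur and no cluster expansion is needed. Second, a slowly varying spline with nodes in $M$ is much closer to $M$ than the size of a fluctuation (Lemma 3.3). The interaction caused by the constraint is therefore small at all fine scales. Third, the number of places where the expansion fails is at most a small multiple of the energy of the exceptional fluctuations (Lemma 2.5).

## 2. Finite Dimensional Approximations

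The constants $C,c>0$ may depend on $D,m,M$ and, unless stated otherwise, on $L$. They never depend on $n,N,T$. The phrase "$n$ large" means $n\ge n_1$ for such a constant $n_1$.

We work in lattice units. Thus functions on $\Lambda_n$ are periodic functions on $\mathbb Z^D$, and $|x-y|$ is the $\ell^1$ lattice distance. The sublattice $\Lambda_{n-1}$ is the image of $\Gamma=L^s\mathbb Z^D$. For $x\in\Lambda_n$ put $\bar x=\lfloor L^{-s}x\rfloor$, a point of $\Lambda_{n-1}$ in its own units. A *cell* is a set of $L^Q$ points with the same $\bar x$.

A kernel *decays* if it is bounded by $Ce^{-c|x-y|}$. Kernels are constructed on $\mathbb Z^D$ and then periodized, which preserves decay.

We use two elementary facts about differences. For $1\le j\le m$, Newton's interpolation formula, applied in one coordinate after another, gives
$$f(x+h)=\sum_{|\alpha|<j}\binom h\alpha\nabla^\alpha f(x)+\sum_{j\le|\beta|\le m}\ \sum_{|y|\le C(1+|h|)}c_{j,\beta}(h,y)\,\nabla^\beta f(x+y), \tag{2.1}$$
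with $|c_{j,\beta}(h,y)|\le C(1+|h|)^C$. In a direction with $s_i=m$, only the first order formula is used. Next, if $0\le|\alpha|<m$, summation along a path gives
$$\nabla^\alpha f(x+h)-\nabla^\alpha f(x)=\sum\pm\nabla^\beta f(x+y), \tag{2.2}$$
a sum of at most $C|h|$ terms with $|\alpha|<|\beta|\le m$ and $|y|\le|h|+C$. For a step with $s_i=m$, keep $\nabla_i$ and write out $\nabla^\alpha$.

### 2.1 Splines

The first lemma is proved in Appendix A. Its constants do not depend on $L$.

**Lemma 2.1.**

(a) *$E_n(v)=\hbar_n^{-1}\langle v,Av\rangle_{\ell^2(\Lambda_n)}$, where $A$ is convolution with a fixed decaying kernel. Its symbol $\hat A$ is comparable to $p$ on $[-\pi,\pi]^D$, and $A$ annihilates polynomials of degree less than $2m$.*

(b) *In lattice units, $\mathcal I_nv(x)=\sum_{y\in\mathbb Z^D}\varphi(x-y)v(y)$ for a fixed function $\varphi$. For $|\alpha|\le m$, $0<h\le1$ and $0\le\theta\le\min(|\alpha|,H)$,*
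$$|\nabla_h^\alpha\varphi(x)|\le Ch^\theta e^{-c|x|}.$$

(c) *Put $\varphi_L(x)=\varphi(L^{-s}x)$. For $\alpha\in\mathcal A$ and $q=(2m+1)/|\alpha|$,*
$$\big\|e^{c|L^{-s}x|}\nabla^\alpha\varphi_L(x)\big\|_{\ell^q(\mathbb Z^D)}\le CL^{Q/q-|\alpha|}.$$

For $\Gamma\subset S\subset\mathbb Z^D$, let $I_Sv$ be the function which equals $v$ on $S$ and satisfies $AI_Sv=0$ off $S$.

**Lemma 2.2.** *The following hold uniformly in $S$.*

(a) *If $f$ vanishes on $\Gamma$, then $\langle f,Af\rangle\ge c\|f\|_2^2$, both on $\mathbb Z^D$ and on $\Lambda_n$.*

(b) *$I_Sv(x)=\sum_{y\in S}\lambda_S(x,y)v(y)$ with a decaying kernel, and $I_S$ reproduces polynomials of degree less than $2m$.*

(c) *$|v-I_Sv|(x)\le C\sum_ye^{-c|x-y|}\max_{|\beta|=m}|\nabla^\beta v(y)|$.*

**Proof.** If $f|_\Gamma=0$, then $\hat f$ sums to zero over each coset of $2\pi L^{-s}\mathbb Z^D$ in $(\mathbb R/2\pi\mathbb Z)^D$. We have $\hat A\ge c$ at all points of a coset except at most one. The value of $\hat f$ at that point is minus the sum of the others. This proves (a).

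Let $A_S$ be the compression of $A$ to $\ell^2(S^c)$, so that $A_S\ge c$. Conjugation by $e^{\zeta\cdot x}$ changes $A_S$ by $O(|\zeta|)$ in norm for small $\zeta$. Hence $A_S^{-1}$ has a decaying kernel. Now
$$I_Sv=v-A_S^{-1}(1_{S^c}Av),$$
which gives (b). For (c), expand $Av$ by (2.1) with $j=m$. The polynomial part drops out. ∎

For periodic $S$ and $v$, the function $I_Sv$ minimizes $E_n$ given the values on $S$. Write $I=I_\Gamma$. Minimizing in two stages shows that $Iu=(\mathcal I_{n-1}u)|_{\Lambda_n}$, so the kernel of $I$ is $\varphi_L(x-L^sy)$.

A *field* will mean a function $\Lambda_n\to\mathbb V$ bounded by a fixed constant. We choose the constant so that $I_Sv$ is a field whenever $v(S)\subset M$.

### 2.2 Adding One Node at a Time

List the points of $\Lambda_n\setminus\Lambda_{n-1}$ in any order as $x_1,\dots,x_{k_*}$. Put $S_k=\Lambda_{n-1}\cup\{x_1,\dots,x_k\}$. For $v\in M^{\Lambda_n}$ with restriction $u$ to $\Lambda_{n-1}$, define
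$$\phi_k=I_{S_k}v,\quad w_k=v(x_k)-\phi_{k-1}(x_k),\quad \psi_k=I_{S_k}1_{\{x_k\}},\quad a_k=\langle\psi_k,A\psi_k\rangle .$$
Then $\phi_0=Iu$ and $\phi_{k_*}=v$. By Lemma 2.2, $\psi_k$ decays away from $x_k$ and $c\le a_k\le C$. Since $\psi_k$ vanishes on $S_{k-1}$ and $A\phi_{k-1}$ vanishes off $S_{k-1}$,
$$\phi_k=\phi_{k-1}+w_k\psi_k,\qquad E_n(v)=E_{n-1}(u)+\hbar_n^{-1}\sum_ka_k|w_k|^2. \tag{2.3}$$
Define the kernels
$$\gamma_{n,k}(dz)=\Big(\frac{a_k}{2\pi\hbar_n}\Big)^{d/2}e^{-a_k|z-\phi_{k-1}(x_k)|^2/2\hbar_n}dz,\qquad \gamma_n(u,dv)=\prod_k\gamma_{n,k}(dv(x_k)). \tag{2.4}$$
They are not normalized. By (2.3), $\gamma_n$ has density $\mathrm{const}\cdot e^{-(E_n-E_{n-1})/2}$. It is therefore covariant under $\mathcal O$ and under translations by $\Lambda_{n-1}$. The constant does not depend on the order, because $\prod a_k$ is the determinant of the compression of $A$ to $\Lambda_n\setminus\Lambda_{n-1}$.

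For $q$ near $M$, let $\Pi(q)$ be the nearest point of $M$ and put $\mathfrak n(q)=q-\Pi(q)$. Near $\Pi(q)$, the manifold is a graph over its tangent space:
$$z=\Pi(q)+\zeta+\chi(q,\zeta),\qquad dz=e^{\jmath(q,\zeta)}d\zeta,\qquad |z-q|^2=|\zeta|^2+|\chi-\mathfrak n(q)|^2. \tag{2.5}$$
Here $\zeta\in T_{\Pi(q)}M$, the vector $\chi$ is normal, and $\chi,\jmath$ are smooth and $O(|\zeta|^2)$. Smooth functions of $q$ defined near $M$ are extended to $\mathbb V$ with compact support.

**Lemma 2.3.** *The function $\Theta(t)=\sup_{q\in\mathbb V}\int_M(2\pi t)^{-d/2}e^{-|z-q|^2/2t}dz$ is bounded on $(0,\infty)$, and $\limsup_{t\to0}\Theta(t)\le1$.*

**Proof.** As $t\to0$, the points with $|z-q|\ge c$ contribute $o(1)$. For the others use (2.5) and $|z-q|\ge|\zeta|$. For $t$ bounded below, use the finite volume of $M$. ∎

### 2.3 Counting Large Fields

**Definition 2.4.** Define $\eta_n$ by
$$\eta_n^{2m+1/2}=\hbar_n .$$
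For a field $v$ on $\Lambda_n$, call $(\alpha,y)\in\mathcal A\times\Lambda_n$ *large* if $|\nabla^\alpha v(y)|>\eta_n^{|\alpha|}/n$. Let $B_n(v)$ be the number of large pairs. For $1\le j\le n$ put
$$\omega_j=v|_{\Lambda_j}-I(v|_{\Lambda_{j-1}}),\qquad Y_j(v)=\hbar_j^{-1}\sum_{x\in\Lambda_j}|\omega_j(x)|^2\,1\{|\omega_j(x)|>j^2\hbar_j^{1/2}\}.$$
Write $Y_{\le n}=\sum_{j\le n}Y_j$.

**Lemma 2.5.** *For $n$ large, every field $v$ satisfies $B_n(v)\le\eta_n^{1/3}\,Y_{\le n}(v)$.*

**Proof.** Write $\omega_j=\omega_j'+\omega_j''$, where $\omega_j''$ keeps the values counted in $Y_j$. Both parts vanish on $\Lambda_{j-1}$. On $\Lambda_n$ we have $v=v'+v''$, where
$$v'=\mathcal I_0v+\sum_{j=1}^n\mathcal I_j\omega_j',\qquad v''=\sum_{j=1}^n\mathcal I_j\omega_j''.$$
By Lemma 2.1(b), $v'$ is bounded by a constant, and hence so is $v''$. The same lemma with $\theta=|\alpha|H/m$ gives
$$|\nabla^\alpha v'|\le C\sum_{j=0}^n(1+j^2)L^{-jH}L^{-(n-j)\theta}\le Cn^3\eta_n^{|\alpha|(1+1/(4m))}\le\frac{\eta_n^{|\alpha|}}{3n}.$$
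A spline on $\Lambda_j$ is $E$-orthogonal to every function of finite energy vanishing on $\Lambda_j$. The summands of $v''$ are therefore orthogonal, and
$$\langle v'',Av''\rangle\le C\hbar_nY_{\le n}.$$

Put $r=\eta_n/n^2$. Split $v''=v_{\rm lo}+v_{\rm hi}$, where $v_{\rm lo}$ is obtained by multiplying the Fourier transform on $[-\pi,\pi]^D$ by a smooth bump function of $r^{-s}\xi$, equal to $1$ near $0$. Bernstein's inequality gives
$$|\nabla^\alpha v_{\rm lo}|\le Cr^{|\alpha|}\|v''\|_\infty\le\frac{\eta_n^{|\alpha|}}{3n}.$$
On the Fourier support of $v_{\rm hi}$ we have $p\ge cr^{2m}$. Since $|\xi^\alpha|^2\le Cp^{|\alpha|/m}$,
$$\|\nabla^\alpha v_{\rm hi}\|_2^2\le Cr^{2|\alpha|-2m}\hbar_nY_{\le n}.$$
Chebyshev's inequality now yields $B_n\le n^C\eta_n^{-2m}\hbar_nY_{\le n}=n^C\eta_n^{1/2}Y_{\le n}$. ∎

## 3. A Formula for the Effective Action

In this section $\hbar=\hbar_n$ and $\eta=\eta_n$. We write $O^*(X)$ for a quantity bounded by $n^CX$ when $n$ is large. The algebraic constructions are made for all $n\ge1$, and the error estimates are claimed for $n$ large.

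Fix an integer $K=K(D,m)$ so large that
$$\eta_n^K|\Lambda_n|\le T^DL^{-2n}. \tag{3.1}$$

### 3.1 Polynomials

**Definition 3.1.** A *monomial* on $\Lambda_n$, based at $x$, is an expression
$$\hbar^\ell f(\phi(x))\big[\nabla^{\alpha_1}\phi(y_1),\dots,\nabla^{\alpha_r}\phi(y_r)\big].$$
Here $\ell\ge-1$ and $r\ge0$ are integers, $\alpha_i\in\mathcal A$, and $f$ is bounded on $\mathbb V$ together with all its derivatives. With $J=\sum|\alpha_i|$, its *type* is $(\ell,J)$ and its *weight* is $(2m+\frac12)\ell+J$.

A *polynomial* $F$ is a formal sum of monomials with weights in $(0,K]$. Only finitely many $(\ell,\alpha_1,\dots,\alpha_r)$ can occur. We regard $F$ as the family of its coefficients, and put
$$\|F\|_{c,j}=\max_x\sum_{\ell,\alpha,y}e^{c\sum_i|y_i-x|}\,\|f_{\ell,\alpha,x,y}\|_{C^j}.$$
The *truncated value* $[F](\phi)$ is obtained by replacing each $\nabla^\alpha\phi(y)$ by its radial projection onto the closed ball of radius $\eta^{|\alpha|}$.

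We use three more terms.

* $F$ is *moderate* if $\|F\|_{c,j}\le C_j(1+n)^C$ for some $c>0$ and all $j$.
* A map between polynomials is *tame* if it is a sum of constant and multilinear maps of bounded degree, each with the following property. For every $c>0$ there is $c'>0$, and for every $j$ there is $j'$, such that the $\|\cdot\|_{c',j}$ norm of the value is at most a constant times the product of the $\|\cdot\|_{c,j'}$ norms of the arguments.
* A map is *triangular* if the part of its value of any given weight depends only on the parts of its argument of strictly smaller weight.

Tame maps compose, and they preserve moderate polynomials.

The group $\mathcal O$ acts tamely on polynomials and preserves types, because a reflection sends $\nabla^\alpha\phi(y)$ to a translate of $\pm\nabla^\alpha\phi$. This action commutes with truncation. Write $F^{\mathcal O}$ for the $\mathcal O$-average of $F$.

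**Remark 3.2.** Call a field $\phi$ *small near $x$* if $|\nabla^\alpha\phi(y)|\le\eta^{|\alpha|}$ for $\alpha\in\mathcal A$ and $|y-x|\le n^2$. Consider a sum of monomials of weight at least $\sigma$ whose coefficients decay exponentially as any of their points moves away from $x$, with prefactor $n^C$.

1. Its truncated value is $O^*(\eta^\sigma)$ for every field.
2. If $\phi$ is small near $x$, then truncation changes its value by $O(e^{-cn^2})$. Indeed, only monomials with a point outside the ball are affected.

Only the boundedness of the coefficients is used here, so these estimates also apply to Taylor remainders.

We often *move a coefficient* from $x'$ to $x$. This means that we expand $f(\phi(x'))$ about $\phi(x)$ to high order and express $\phi(x')-\phi(x)$ by (2.2). The leading term is $f(\phi(x))$, and all other terms raise the weight. The new points lie within $|x-x'|+C$ of $x$, and the number of terms is polynomial in $|x-x'|$. When the original coefficient decays in $|x-x'|$, this costs only a decrease in the rate $c$.

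### 3.2 Integrating over One Node

**Lemma 3.3.** *Let $\Lambda_{n-1}\subset S\subset\Lambda_n$ and $x\in\Lambda_n$. There is a sum $P$ of monomials based at $x$, with $\ell=0$, weights in $[m+1,C]$ and $\|P\|_{c,j}\le C_j$, with the following property. If $\phi=I_S\phi$, $\phi(S)\subset M$ and $\phi$ is small near $x$, then*
$$\mathfrak n(\phi(x))=P(\phi)+O^*(\eta^{K+2m+2}).$$

**Proof.** We have $\sum_y\lambda_S(x,y)\,\mathfrak n(\phi(y))=0$, since every term vanishes. Expand $\mathfrak n$ about $\phi(x)$. The constant term is $\mathfrak n(\phi(x))$. The linear term vanishes because $\phi(x)=\sum_y\lambda_S(x,y)\phi(y)$. Up to the stated error,
$$\mathfrak n(\phi(x))=-\sum_{j=2}^{K+2m+1}\frac1{j!}D^j\mathfrak n(\phi(x))\sum_{y\in S}\lambda_S(x,y)\big(\phi(y)-\phi(x)\big)^{\otimes j}.$$
Insert (2.1), taken to order $m$, for each factor $\phi(y)-\phi(x)$. This defines $P$.

A product of at least two factors with total weight at most $m$ contains no difference of degree $m$. Its coefficient is therefore a multiple of
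$$\sum_y\lambda_S(x,y)\prod_i\binom{y-x}{\alpha_i}.$$
The product is a polynomial in $y$ of degree at most $m<2m$, and it vanishes at $y=x$. By Lemma 2.2(b), the sum is zero. ∎

Thus the spline lies within $O^*(\eta^{m+1})$ of $M$, while a fluctuation has size $\hbar^{1/2}=\eta^{m+1/4}$.

In the notation of Section 2.2, call step $k$ *good* if
$$|\nabla^\alpha\phi_{k-1}(y)|\le\tfrac12\eta^{|\alpha|}\qquad\text{for }\alpha\in\mathcal A,\ |y-x_k|\le n^2,$$
and *bad* otherwise. This depends only on $v|_{S_{k-1}}$.

**Proposition 3.4.** *There are triangular maps $\mathcal N_k$, tame uniformly in $k$, whose values are based at $x_k$ and which have the following property. Let $U$ be moderate, and put*
$$R_k=[U+\mathcal N_k(U)](\phi_{k-1})-[U](\phi_{k-1}+w_k\psi_k).$$

(a) *For every $M$-valued configuration, $|R_k|\le1$.*

(b) *If step $k$ is good, then*
$$\int_{|w_k|\le n\hbar^{1/2}}e^{R_k}\,d\gamma_{n,k}=1+O(\eta^K).$$

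**Proof.** Drop the index $k$, and write $\phi=\phi_{k-1}$ and $q=\phi(x)$.

*Definition of $\mathcal N$.* In the coordinates (2.5) we have $w=\zeta+\chi-\mathfrak n(q)$. The measure $e^{U(\phi)-U(\phi+w\psi)}d\gamma_{n,k}$ is $e^{-G}$ times the centred Gaussian law on $T_{\Pi(q)}M$ with variance $\hbar/a$, where
$$G=\frac a{2\hbar}|\chi-\mathfrak n(q)|^2-\jmath+U(\phi+w\psi)-U(\phi). \tag{3.2}$$
Give $\zeta$ the weight $m+\frac14$. Expand the increment of $U$ in powers of $w$, and expand $\chi$ and $\jmath$ in powers of $\zeta$. Replace $\mathfrak n(q)$ by the sum $P$ of Lemma 3.3, move all coefficients to $x$, and discard the terms of weight greater than $K$. Call the result $G^0$.

Every term of $G^0$ has positive weight. The terms of $\chi-P$ have weight at least $m+1$, so the first term of (3.2) has weight at least $\frac32$. The second has weight at least $2m+\frac12$. In the increment of $U$, each derivative inserts a factor $w$, of weight at least $m+\frac14$, and removes at most one difference, of weight at most $m$. Hence it strictly raises the weight.

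Each term of the increment contains $\psi$ or one of its differences, evaluated at a point of the original monomial. The sum over the original base points therefore converges, and the result decays away from $x$.

Define
$$\mathcal N(U)=-\sum_{j=1}^{4K}\frac{(-1)^j}{j!}\,\mathrm{cum}_j(G^0),$$
again discarding weights greater than $K$. The cumulants are taken in $\zeta$ and are computed by Wick's formula. A contraction replaces two factors $\zeta$ by $\hbar/a$ times the tangent projection, which is a smooth function of $q$. This preserves the weight. A connected graph on $j$ vertices has at least $j-1$ edges, so the power of $\hbar$ is at least $-j+(j-1)=-1$. Thus $\mathcal N(U)$ is a polynomial based at $x$. By the two preceding paragraphs, $\mathcal N$ is triangular and tame.

*Proof of (a).* By Remark 3.2, $[\mathcal N(U)]$ and the parts of $[U]$ based within $n^2/2$ of $x$ contribute $O^*(\eta^{1/2})$ in total. Radial projection is $1$-Lipschitz, $w$ is bounded and $\psi$ decays. The part of $[U]$ based at $x'$ therefore changes by $O^*(\hbar^{-1}e^{-c|x-x'|})$ when $w\psi$ is added to $\phi$. So the remaining base points contribute $O(e^{-cn^2})$.

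*Proof of (b).* The last estimate also holds without truncation. If the step is good and $|w|\le n\hbar^{1/2}$, both $\phi$ and $\phi+w\psi$ are small near $x$. Hence all truncations in $R_k$ may be removed at a cost $O(e^{-cn^2})$.

Comparison with a nearby node shows that $q$ is within $C\eta$ of $M$, so (2.5) applies. By Lemma 3.3, the domain of integration $\Delta$ in the variable $\zeta$ lies between the balls of radii $n\hbar^{1/2}/2$ and $n\hbar^{1/2}$. On $\Delta$, Remark 3.2 gives
$$G=G^0+O^*(\eta^{K+1/4}),\qquad G^0=O^*(\eta^{1/4}).$$
Apply Taylor's formula of order $4K$ to $t\mapsto\log\mathbb E[1_\Delta e^{-tG^0}]$ on $[0,1]$. The remainder is $O^*(\eta^{K+1/4})$. Removing $1_\Delta$ changes each moment by $O(e^{-cn^2})$. Thus
$$\log\mathbb E[1_\Delta e^{-G}]=-\mathcal N(U)(\phi)+O^*(\eta^{K+1/4}),$$
which proves (b). ∎

Given a polynomial $U$, define
$$U_{k_*}=U,\qquad U_{k-1}=U_k+\mathcal N_k(U_k),\qquad \mathcal N(U)=U_0-U. \tag{3.3}$$
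From now on, $\mathcal N$ without an index denotes this last map.

**Corollary 3.5.** *The maps $U\mapsto U_k$ are tame uniformly in $k$, and $\mathcal N$ is tame and triangular.*

**Proof.** We have $U_k=U+\sum_{l>k}\mathcal N_l(U_l)$. Use induction on the weight. The part of $\mathcal N_l(U_l)$ of a given weight depends only on the lower parts of $U_l$, which are uniformly tame functions of the lower parts of $U$. Different summands have different base points, so the norm of their sum is the maximum of their norms. ∎

### 3.3 Change of Scale

Call a type $(\ell,J)$ *relevant* if $\ell\ge0$ and $J+2H\ell\le Q$, and *irrelevant* otherwise. Call a monomial *local* if all $y_i$ equal its base point. Let $\mathcal W_n$ be the space of translation invariant polynomials on $\Lambda_n$ whose relevant monomials are local. The relevant part of an element of $\mathcal W_n$ is a sum of expressions (1.2). We identify such parts at different levels through their coefficients $f$.

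**Proposition 3.6.** *If $L\ge L_0(D,m)$, there is a tame linear map $\mathcal T$ from polynomials on $\Lambda_n$ to $\mathcal W_{n-1}$ with the following properties.*

(a) *Let $F$ be moderate, let $v$ be a field on $\Lambda_n$, and let $u=v|_{\Lambda_{n-1}}$. Averaging over the translations $\tau$ of $\Lambda_{n-1}$,*
$$\big|\operatorname{Av}_\tau[F](I\tau u)-[\mathcal TF](u)\big|\le C\eta^K|\Lambda_n|+n^CB_n(v).$$

(b) *$\mathcal T$ is the sum of a triangular map and a map $\mathcal L$ which preserves types. On $\mathcal W_n$, the map $\mathcal L$ multiplies a relevant type by $L^{Q-J-2H\ell}$. On an irrelevant type it satisfies*
$$\|\mathcal LF\|_{c,j}\le\tfrac12\|F\|_{c,j}$$
*for all $j$ and all $0<c\le c_*$, where $c_*>0$ is a constant.*

**Proof.** *Step 1: differences of $Iu$.* In the formula $\nabla^\alpha Iu(x)=\sum_y\nabla^\alpha\varphi_L(x-L^sy)u(y)$, expand $u(y)$ about $\bar x$ by (2.1) with $j=|\alpha|$. The polynomial part is reproduced by $I$ and annihilated by $\nabla^\alpha$. Hence
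$$\nabla^\alpha Iu(x)=\sum_{|\alpha|\le|\beta|\le m}\sum_y\kappa_{\alpha\beta}(x,y)\nabla^\beta u(y). \tag{3.4}$$
Testing this identity on $u(y)=y^\beta$ gives
$$\sum_y\kappa_{\alpha\beta}(x,y)=L^{-|\alpha|}\delta_{\alpha\beta}\qquad\text{if }|\beta|=|\alpha|. \tag{3.5}$$
The function $\Omega_\alpha(x)=\sum_{\beta,y}e^{c_*|y-\bar x|}|\kappa_{\alpha\beta}(x,y)|$ is $\Gamma$-periodic. By Lemma 2.1(c) and Minkowski's inequality,
$$\|\Omega_\alpha\|_{\ell^q(\mathrm{cell})}\le CL^{Q/q-|\alpha|},\qquad q=\frac{2m+1}{|\alpha|}, \tag{3.6}$$
for suitable $c_*$ and $C$ independent of $L$.

*Step 2: definition of $\mathcal T$.* Take a monomial based at $x$ and put $\phi=Iu$. Substitute (3.4) and $\hbar_n=L^{-2H}\hbar_{n-1}$. Expand the coefficient about $u(\bar x)$, using (2.2) and
$$Iu(x)-u(\bar x)=\sum_y\varphi_L(x-L^sy)\big(u(y)-u(\bar x)\big).$$
This gives monomials on $\Lambda_{n-1}$ based at $\bar x$, with the same $\ell$ and with $J$ equal or larger.

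Next make the relevant monomials local, in order of increasing $J$. A relevant monomial has $J\le Q<2m$, so at most one of its differences has degree $m$. If there is one, take its position as the new base point. Otherwise keep the base point. Move the coefficient there, and move the other differences there by (2.2). The leading term is local, and all corrections have larger $J$.

Finally, discard the terms of weight greater than $K$ and average over translations. This defines a tame linear map $\mathcal T$. Let $\mathcal L$ be the part which preserves $J$. The rest raises the weight, so it is triangular.

*Step 3: proof of (a).* Before averaging, compare the part of $F$ based at $x$ with its image. Suppose $v$ has no large pair within distance $n^3$ of $x$. Then $Iu$ is small near $x$, by Lemma 2.2(c). Also $u$ is small near $\bar x$, since $\nabla^\alpha u$ is a sum of $L^{|\alpha|}$ values of $\nabla^\alpha v$. The operations of Step 2 are identities up to terms of weight greater than $K$. By Remark 3.2, the two truncated values differ by $O^*(\eta^{K+1/2})$.

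There are at most $Cn^{3D}B_n(v)$ other points $x$, and at each of them both truncated values are $O^*(\eta^{1/2})$. Sum over $x$ and average, using $B_n(\tau v)=B_n(v)$.

*Step 4: proof of (b).* On a local relevant term, $\mathcal L$ sums the kernels over all positions and over the $L^Q$ points of a cell. By (3.5) the factor is $L^{Q-J-2H\ell}$.

On an irrelevant type, translation invariance and $|\bar y-\bar x|\le|y-x|$ bound the norm of $\mathcal L$ by
$$L^{-2H\ell}\sup_{\alpha,h}\sum_{x\in\mathrm{cell}}\prod_i\Omega_{\alpha_i}(x+h_i)\le CL^{e},\qquad e=Q\max\Big(1,\frac J{2m+1}\Big)-J-2H\ell .$$
Here we used (3.6) and Hölder's inequality, and $C$ depends only on $D$ and $m$.

If $J\ge2m+1$, then $2m+1-Q=2H+1$ and $\ell\ge-1$ give $e\le-(2H+1)+2H=-1$. If $J\le2m$, positivity of the weight forces $\ell\ge0$. Then $e=Q-J-2H\ell$ is a negative integer, because the type is irrelevant. So $e\le-1$ in all cases, and we take $L_0\ge2C$. ∎

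## 4. Choice of the Counterterms

Fix an even $L\ge L_0$. Define $\mathcal R_n:\mathcal W_n\to\mathcal W_{n-1}$ by
$$\mathcal R_n(W)=\mathcal T\big(W+\mathcal N(W^{\mathcal O})\big).$$
By Section 3, $\mathcal R_n-\mathcal L$ is tame and triangular.

**Proposition 4.1.** *For every $N\ge1$ there is a unique sequence $W_n^N\in\mathcal W_n$, $0\le n\le N$, such that $W_{n-1}^N=\mathcal R_n(W_n^N)$, the irrelevant part of $W_N^N$ is zero, and the relevant part of $W_0^N$ is zero. There is $c>0$ such that, for all $j$ and $n\le N\le N'$,*
$$\|W_n^N\|_{c,j}\le C_j(1+n)^C,\qquad \|W_n^N-W_n^{N'}\|_{c,j}\le C_jN^C2^{n-N}. \tag{4.1}$$

**Proof.** Use induction on the weight, which takes finitely many values. The component $X_n$ of a given type must satisfy
$$X_{n-1}=\mathcal LX_n+\Xi_n,$$
where $\Xi_n$ is a tame function of the components of smaller weight. By induction, $\Xi_n$ obeys both bounds in (4.1) for some $c\le c_*$.

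For an irrelevant type, the solution is
$$X_n=\sum_{i=n+1}^N\mathcal L^{i-n-1}\Xi_i,$$
and $\mathcal L$ has norm at most $\frac12$. For a relevant type, it is
$$X_n=-\sum_{i=1}^n\lambda^{-(n-i+1)}\Xi_i,\qquad\lambda=L^{Q-J-2H\ell}\ge1 .$$
Both formulas give the first bound. In the irrelevant case, the difference of the solutions for $N$ and $N'$ is bounded by a constant times
$$\sum_{i=n+1}^N2^{n-i}N^C2^{i-N}+\sum_{i>N}2^{n-i}i^C .$$
In the relevant case it is bounded by a constant times $\sum_{i\le n}N^C2^{i-N}$. This gives the second bound, with a larger $C$. ∎

**Definition 4.2.** Let $V_N$ be the untruncated value of $(W_N^N)^{\mathcal O}$. Put $\overline W{}_n^N=[(W_n^N)^{\mathcal O}]$.

Then $V_N$ is a counterterm with the bounds stated in Theorem 1.4. Its monomials have $\ell\ge0$, so each is bounded by $N^C$ on $M$-valued fields. Truncation affects only the monomials which contain a large pair. Hence, for $N$ large,
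$$|V_N(v)-\overline W{}_N^N(v)|\le N^CB_N(v). \tag{4.2}$$
By (4.1), $\overline W{}_n^N$ converges uniformly as $N\to\infty$ for fixed $n$ and $T$. Also
$$|\overline W{}_n^N|=O^*(\eta_n^{1/2})\,|\Lambda_n|. \tag{4.3}$$

## 5. Uniform Integrability

We omit the superscript $N$ from $W$ and $\overline W$. Put $\delta_n=CT^DL^{-2n}$, with $C$ sufficiently large.

**Proposition 5.1.** *There are constants $c_0,b>0$ such that, for $n_1\le n\le N$ and every $u\in M^{\Lambda_{n-1}}$,*
$$\int\exp\big(-\overline W_n(v)+2c_0Y_n(v)-n^bB_n(v)\big)\,\gamma_n(u,dv)\le e^{-\overline W_{n-1}(u)+\delta_n}. \tag{5.1}$$
*If $B_n(Iu)=0$, then also*
$$\int_{Y_n=0}e^{-\overline W_n(v)}\,\gamma_n(u,dv)\ge e^{-\overline W_{n-1}(u)-\delta_n}. \tag{5.2}$$

**Proof.** Apply (3.3) to $U=W_n^{\mathcal O}$. All $U_k$ are moderate, uniformly in $k$. Let $R_k$ be as in Proposition 3.4, with $U_k$ in place of $U$. Then
$$\sum_kR_k=[U_0](Iu)-\overline W_n(v).$$

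*Upper bound.* Put $X_k=\frac{a_k|w_k|^2}{4\hbar_n}1\{|w_k|>n\hbar_n^{1/2}\}$. By Lemma 2.3 and Proposition 3.4(a), $\int e^{R_k+X_k}d\gamma_{n,k}\le C$. The region $|w_k|>n\hbar_n^{1/2}$ contributes at most $Ce^{-cn^2}$ to this integral. Together with Proposition 3.4(b), this gives
$$\int\exp\big(R_k+X_k-C\,1\{k\text{ is bad}\}\big)\,d\gamma_{n,k}\le1+C\eta_n^K \tag{5.3}$$
for all values at the earlier nodes.

By Lemma 2.2(c), step $k$ is good unless $v$ has a large pair within $3n^2$ of $x_k$. So there are at most $Cn^{2D}B_n(v)$ bad steps.

Next, $\omega_n=\sum_kw_k\psi_k$. The terms with $|w_k|\le n\hbar_n^{1/2}$ add up to at most $Cn\hbar_n^{1/2}$ at each point. At a point counted in $Y_n$, the sum of the other terms therefore has norm at least $|\omega_n|/2$. Schur's test now gives $2c_0Y_n\le\sum_kX_k$ for a suitable $c_0>0$.

Integrate the nodes in the order $k_*,\dots,1$, using (5.3) and (3.1). We obtain
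$$\log\int e^{-\overline W_n+2c_0Y_n-Cn^{2D}B_n}\,\gamma_n(u,dv)\le-[U_0](Iu)+\delta_n/2. \tag{5.4}$$

*Lower bound.* Suppose $B_n(Iu)=0$, and restrict each integral to $|w_k|\le n\hbar_n^{1/2}$. Then $|\phi_k-Iu|\le Cn\hbar_n^{1/2}$ for all $k$. Hence every step is good and $Y_n=0$. By Proposition 3.4(b),
$$\log\int_{Y_n=0}e^{-\overline W_n}\,\gamma_n(u,dv)\ge-[U_0](Iu)-\delta_n/2. \tag{5.5}$$

*Averaging.* Let $\mathcal G$ be the group generated by $\mathcal O$ and the translations of $\Lambda_{n-1}$. The left sides of (5.4) and (5.5) are $\mathcal G$-invariant functions of $u$, and the condition $B_n(Iu)=0$ is invariant too. We may therefore replace $[U_0](Iu)$ in both inequalities by its $\mathcal G$-average. Since $I$ commutes with $\mathcal G$, this average equals
$$\operatorname{Av}_{g\in\mathcal G}\big[W_n+\mathcal N(W_n^{\mathcal O})\big](Igu).$$
By Proposition 3.6(a), it differs from $\overline W_{n-1}(u)$ by at most $\delta_n/2+n^CB_n(v)$, for every field $v$ which extends $u$. Using this inside the integral gives (5.1). Taking $v=Iu$ gives (5.2). ∎

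Let $\mu_0=e^{-E_0/2}\mathrm{Vol}_0$ and $\mu_n=\mu_0\gamma_1\cdots\gamma_n$. Then $\mu_n$ is a constant multiple of $e^{-E_n/2}\mathrm{Vol}_n$, so
$$\nu_N=Z_N^{-1}e^{-V_N}\mu_N,\qquad Z_N=\int e^{-V_N}d\mu_N .$$
Write $\gamma_n^N=\gamma_{n+1}\cdots\gamma_N$ and $Y_{>n}=\sum_{n<j\le N}Y_j$.

**Proposition 5.2.** *For $n_1\le n<N$ and $u\in M^{\Lambda_n}$,*
$$\int e^{-V_N+c_0Y_{>n}}\,\gamma_n^N(u,dv)\le\exp\big(-\overline W_n(u)+\eta_n^{1/4}Y_{\le n}(u)+\delta_n\big). \tag{5.6}$$
*If $Y_{\le n}(u)\le n^2$, then*
$$\int_{Y_{>n}=0}e^{-V_N}\,\gamma_n^N(u,dv)\ge\exp\big(-\overline W_n(u)-\delta_n\big). \tag{5.7}$$

**Proof.** Iterating (5.1), and using $\sum_{j>n}\delta_j\le\delta_n$, gives
$$\int\exp\Big(-\overline W_N+2c_0Y_{>n}-\sum_{n<j\le N}j^bB_j\Big)\,\gamma_n^N(u,dv)\le e^{-\overline W_n(u)+\delta_n}.$$
We may assume that $b$ exceeds the exponent in (4.2). By Lemma 2.5, after increasing $n_1$,
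$$2\sum_{n<j\le N}j^bB_j\le\eta_n^{1/4}Y_{\le N}\le\eta_n^{1/4}Y_{\le n}+c_0Y_{>n}.$$
These two estimates and (4.2) prove (5.6).

Now suppose $Y_{\le n}(u)\le n^2$ and $Y_{n+1}=\dots=Y_{j-1}=0$. The field $I(v|_{\Lambda_{j-1}})$ has $\omega_j=0$. By Lemma 2.5 it has at most $\eta_j^{1/3}n^2<1$ large pairs, that is, none. So (5.2) applies at every level $j>n$. For the same reason $B_N(v)=0$ on the domain of integration, and there $V_N=\overline W_N$. This proves (5.7). ∎

**Theorem 5.3.** *For all $N$ and $T$,*
$$e^{-CT^D}\le Z_N\le e^{CT^D},\qquad\int e^{c_0Y_{\le N}}\,d\nu_N\le e^{CT^D}.$$

**Proof.** Since $M$ is compact, the energies, counterterms and sums $Y_j$ at the levels $j\le n_1$ are bounded by $CT^D$. This settles the case $N\le n_1$.

Otherwise take $n=n_1$ and integrate (5.6) against $\mu_n$. This gives $\int e^{-V_N+c_0Y_{\le N}}d\mu_N\le e^{CT^D}$. For the lower bound on $Z_N$, consider the configurations on $\Lambda_{n_1}$ with all values in a fixed, sufficiently small ball of $M$. They have $Y_{\le n_1}=0$, and their $\mu_{n_1}$-measure is at least $e^{-CT^D}$. Now apply (5.7). ∎

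## 6. Convergence of $\{\nu_N\}_{N=1}^\infty$

We now prove Theorem 1.4 and Corollary 1.5.

### 6.1 Convergence of the Marginals

Fix $T$. The marginal of $Z_N\nu_N$ on $M^{\Lambda_n}$ is $\rho_n^N\mu_n$, where
$$\rho_n^N(u)=\int e^{-V_N}\gamma_n^N(u,dv).$$
By Theorem 5.3, its total mass is bounded, and its mass on $\{Y_{\le n}>n^2\}$ is at most $e^{CT^D-c_0n^2}$. On the complement, Proposition 5.2 gives
$$\big|\log\rho_n^N+\overline W{}_n^N\big|\le n^2\eta_n^{1/4}+\delta_n. \tag{6.1}$$
Since $\overline W{}_n^N$ converges uniformly as $N\to\infty$,
$$\limsup_{N,N'\to\infty}\|\rho_n^N-\rho_n^{N'}\|_{L^1(\mu_n)}\longrightarrow0\qquad\text{as }n\to\infty.$$
Passing to a coarser marginal does not increase this distance. The left side is therefore nondecreasing in $n$, so it vanishes for every $n$. Hence $Z_N$ converges to a positive limit, and each marginal of $\nu_N$ converges in total variation.

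### 6.2 Tightness and Regularity

For $z\in\mathbb Z^D$, let $Y(z)$ be the part of $Y_{\le N}$ contributed by the points of the cube $z+[0,1)^D$ of $\mathbb T$. By Theorem 5.3, Jensen's inequality and translation invariance, $\int Y(z)\,d\nu_N\le C$. Thus
$$\mathcal Y=\sum_{z\in\mathbb Z^D}e^{-c|z|}Y(z)^{1/2}$$
is bounded in $L^2(\nu_N)$, uniformly in $N$ and $T$.

In the cube at $z$ we have $|\omega_j|\le L^{-jH}(j^2+Y(z)^{1/2})$. Let $\alpha$ and $\theta$ be as in (1.3). For $x\in[0,1]^D$ and $h\le1$, Lemma 2.1(b) gives
$$|\nabla_h^\alpha\mathcal I_j\omega_j(x)|\le C(hL^j)^\theta L^{-jH}(j^2+\mathcal Y).$$
When $hL^j>1$, only the decay of $\varphi$ is needed for this. Sum over $j$ in the identity $\mathcal I_Nv=\mathcal I_0v+\sum_j\mathcal I_j\omega_j$. Since $\theta<H$, we obtain (1.3) for $\nu_N$, uniformly in $N$ and $T$.

Taking for $\alpha$ the unit multi-indices, the Arzelà–Ascoli theorem shows that $\{\nu_N\}$ is tight in $C(\mathbb T,\mathbb V)$. The set $\bigcup_n\Lambda_n$ is dense, so Section 6.1 shows that there is only one limit point $\nu$. It is carried by $M$-valued maps and satisfies (1.3) by lower semicontinuity. It is invariant under $\mathcal O$ and under translations by $\bigcup_n\Lambda_n$, hence under all translations.

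### 6.3 The Support

Let $u_*:\mathbb T\to M$ be smooth, and let $n$ be large, depending on $u_*$. Consider the open set of $u\in M^{\Lambda_n}$ which are within $L^{-nm}$ of $u_*$ at every node. By Lemma 2.2(c), such $u$ satisfy $|\omega_j|\le C(u_*)L^{-jm}$ for $j\le n$. Since $m>H$, it follows that $Y_{\le n}(u)\le C(u_*,T)\le n^2$.

By (5.7), the event that $v|_{\Lambda_n}$ lies in this set and $Y_{>n}=0$ has $\nu_N$-probability bounded below independently of $N$. On this event,
$$\|\mathcal I_Nv-u_*\|_\infty\le\|\mathcal I_nu_*-u_*\|_\infty+CL^{-nm}+C\sum_{j>n}j^2L^{-jH}.$$
The right side tends to zero as $n\to\infty$. Thus $\nu$ charges every closed ball of positive radius about $u_*$. Smooth maps are dense in $C(\mathbb T,M)$, so properties 1 and 2 are proved.

### 6.4 The Energy per Node

Here $o(\cdot)$ refers to $n\to\infty$, uniformly in $T$ and $N>n$. By Lemma 2.2(a), $Y_j\le C(E_j-E_{j-1})$, so $Y_{\le n}\le CE_n$. Then (5.6), (4.3) and Theorem 5.3 give
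$$\int F\,d\nu\le e^{o(|\Lambda_n|)}\int F\,e^{o(1)E_n}\,d\mu_n \tag{6.2}$$
for every bounded measurable function $F\ge0$ of $u|_{\Lambda_n}$.

Take $F=e^{tE_n/2}$ with $|t|\le\frac12$, and integrate one node at a time, using (2.3). By Lemma 2.3, each node contributes a bounded factor. At the levels $j\ge n/2$, which contain all but $o(|\Lambda_n|)$ nodes, the factor is at most $(1-t)^{-d/2}+o(1)$. Therefore
$$\frac1{|\Lambda_n|}\log\int e^{tE_n/2}\,d\nu\le-\frac d2\log(1-t)+o(1).$$
Take $t$ small and of either sign. Chebyshev's inequality and the Borel–Cantelli lemma give $E_n/|\Lambda_n|\to d$ almost surely. Jensen's inequality gives convergence of the expectations, uniformly in $T$. This is property 3.

We also need a lower bound on the increments in the first direction. In the lattice units of $\Lambda_n$, take
$$F=\exp\Big(-t\hbar_n^{-1}\sum_{x:\,x_1\text{ odd}}|u(x)-u(x-e_1)|^2\Big).$$
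Since $L$ is even, the nodes with $x_1$ odd are not in $\Lambda_{n-1}$, and we may list them last. For these nodes, bound the exponential factor coming from $e^{o(1)E_n}d\mu_n$ by $1$ and integrate against $F$ instead. By Lemma 2.3 each contributes at most $Ct^{-d/2}$. For a large constant $t$, (6.2) gives $\int F\,d\nu\le e^{-|\Lambda_n|/2}$. By Jensen's inequality, for $n$ large,
$$\int|u(L^{-ns_1}e_1)-u(0)|^2\,d\nu\ge\hbar_n/t . \tag{6.3}$$

### 6.5 Reflection Positivity

Assume (L). For $\epsilon>0$, consider the $\mathbb V$-valued Gaussian field on $\mathbb T$ with covariance $(p(-i\partial)+\epsilon)^{-1}$. It is reflection positive, because its spatial Fourier modes are independent periodic Ornstein–Uhlenbeck processes. Its restriction to $\Lambda_N$ has density proportional to $e^{-E_N^\epsilon/2}$. The form $E_N^\epsilon$ is given by (A.1) with a constant added to $p$, so it tends to $E_N$ as $\epsilon\to0$.

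Multiplying a measure by $G\cdot(G\circ\vartheta)$, where $G$ is real and depends on $\{0\le x_1\le T/2\}$, preserves reflection positivity. Any product $\prod_{x\in\Lambda_N}f(u(x))$ with $f\ge0$ has this form; take square roots on the two fixed planes. Let $f(q)\,dq$ converge weakly to the volume measure of $M$, with supports in a fixed compact set, and then let $\epsilon\to0$. This shows that $\mu_N$ is reflection positive.

A relevant monomial contains at most one time difference. So $V_N$ is a sum, over pairs of consecutive time slices, of one fixed function of the pair. Since $V_N$ is invariant under $\vartheta$, this function may be taken symmetric in the two slices. The planes $x_1=0$ and $x_1=T/2$ are lattice planes, so $e^{-V_N}$ also has the form $G\cdot(G\circ\vartheta)$. Thus $\nu_N$ is reflection positive.

The inequality passes to $\nu$ for functions of finitely many nodes, and then by density in $L^2$. This completes the proof of Theorem 1.4. ∎

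### 6.6 Infinite Volume

**Proof of Corollary 1.5.** Tightness follows from (1.3) and translation invariance. The symmetries, the bounds (1.3) and (6.3), and reflection positivity pass to every limit point $\nu^\infty$.

For a translation invariant measure $\nu$, the *mean energy per node* at level $n$ is
$$\hbar_n^{-1}\int\big\langle u(0),(Au_n)(0)\big\rangle\,d\nu(u),\qquad u_n(y)=u(L^{-ns}y). \tag{6.4}$$
For $\nu^T$ this equals $|\Lambda_n|^{-1}\int E_n\,d\nu^T$. The integrand is bounded and continuous on $C(\mathbb R^D,M)$, because $A$ decays. By the uniformity in property 3, the quantity (6.4) for $\nu^\infty$ tends to $d$.

In case (L) we use the Osterwalder–Schrader theorem [GJ, Section 6.1]. It applies to a reflection positive probability measure which is invariant under time reflection and time translations. It states that positive time translations induce a semigroup $e^{-t\widehat H}$ on the Hilbert space defined by the form $\int\overline{F\circ\vartheta}\;G$. The generator is self-adjoint, $\widehat H\ge0$, and $\widehat H1=0$. If $\widehat H$ were zero, then $\int\langle u(0),u(te_1)\rangle\,d\nu^\infty$ would not depend on $t\ge0$. This contradicts (6.3). ∎

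## 7. Further Questions

1. Is the infinite volume limit unique? Our counterterms may depend on $T$, although their bounds do not, and Corollary 1.5 gives only limit points.
2. In case (P), can the counterterms be chosen so that the infinite volume limit is rotation invariant? Can the torus be replaced by an arbitrary closed manifold?
3. What happens if $\mathrm{Vol}_N$ is replaced by the volume induced by the Sobolev metric of order $m$? For paths, [Li] shows that this choice produces a non-local determinant, which lies outside the class of Definition 1.3.
4. For which targets does the limit exist in the critical case $H=0$? Our method needs $H>0$ from the start, since otherwise values at points are not controlled by the energy.

## Appendix A. Bounds on Splines

**Proof of Lemma 2.1.** Put $\langle\xi\rangle=(1+p(\xi))^{1/(2m)}$. Then $1+|\xi_i|\le C\langle\xi\rangle^{s_i}$, and $\langle\xi\rangle^{-t}$ is integrable, and summable over a lattice, when $t>Q$. In particular, functions of finite energy have absolutely convergent Fourier series.

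(a) Passing to lattice units produces the factor $L^{n(2m-Q)}=\hbar_n^{-1}$. The values $v$ of $u$ on the lattice determine the sums $\hat v(\xi)=\sum_{j\in\mathbb Z^D}\hat u(\xi+2\pi j)$. Minimize $\sum_jp(\xi+2\pi j)|\hat u(\xi+2\pi j)|^2$ under this constraint. The minimum is $\hat A|\hat v|^2$, attained at $\hat u=\hat\varphi\,\hat v$, where
$$\hat A(\xi)=\Big(\sum_{j}\frac1{p(\xi+2\pi j)}\Big)^{-1},\qquad\hat\varphi=\frac{\hat A}p. \tag{A.1}$$

All derivatives of $p$ are bounded by $C(1+p)$. Hence $|p(\xi+i\zeta)|\ge c\langle\xi\rangle^{2m}$ when $|\xi|\ge1$ and $|\zeta|$ is small. It follows that $g(\xi)=\sum_{j\ne0}p(\xi+2\pi j)^{-1}$ is analytic near $[-\pi,\pi]^D$. It is positive on that cube, and there
$$\hat A=\frac p{1+pg},\qquad\hat\varphi=\frac1{1+pg}.$$
Thus $\hat A$ is periodic and analytic in a strip, so its kernel decays. It is comparable to $p$ on the cube. Its Taylor series at $0$ contains only monomials of degree at least $2m$. This proves (a). We also see that $\hat\varphi$ is analytic in a strip, where
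$$|\hat\varphi(\xi+i\zeta)|\le C\langle\xi\rangle^{-2m}. \tag{A.2}$$

(b) In the strip, the multiplier of $\nabla_h^\alpha$ is bounded by $C\min(1,h\langle\xi\rangle)^{|\alpha|}\le C(h\langle\xi\rangle)^\theta$. We have $2m-\theta>Q$ because $\theta\le H<2H$. Shift the contour in the Fourier inversion formula and use (A.2).

(c) By Poisson summation,
$$L^{-Q}\sum_{x\in\mathbb Z^D}\varphi_L(x)e^{-i\xi\cdot L^{-s}x}=\sum_j\hat\varphi(\xi+2\pi L^sj).$$
On the box $|\xi_i|\le\pi L^{s_i}$, shifted by a small imaginary vector, the right side is bounded by $C\langle\xi\rangle^{-2m}+CL^{-2m}\le C\langle\xi\rangle^{-2m}$. The multiplier of $L^{|\alpha|}\nabla^\alpha$ is bounded there by $C\langle\xi\rangle^{|\alpha|}$.

Since $q>2$, the Hausdorff–Young inequality gives (c), provided that $\langle\xi\rangle^{|\alpha|-2m}\in L^{q'}(\mathbb R^D)$. This holds because $|\alpha|\le m$ implies
$$(2m-|\alpha|)\,q'=(2m+1)\Big(1-\frac1{2m+1-|\alpha|}\Big)>2m-1\ge Q .\qquad∎$$
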